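\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\HD}{\homeo(D^2;\partial D^2)}
\newcommand{\HN}{\homeo(D^n;\partial D^n)}
\newcommand{\HI}{\homeo(I;\partial I)}
\newcommand{\idnt}{\mathbf{1}}

\title{A Short Proof that the Group of Boundary Fixing Homeomorphisms of the Disc is Not Left-Orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a left-ordered group, roots and products of positive elements are positive. We write down four boundary fixing homeomorphisms of the disc satisfying $\alpha^3=\beta^3=\gamma^3=\delta^3\neq\idnt$ and $\alpha\beta\gamma\delta=\idnt$. The group they generate therefore has no left-order. This gives a short, self-contained proof of Hyde's theorem that $\HD$ is not left-orderable, and of its extension to all manifolds of dimension at least $2$.
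\end{abstract}

\section{Introduction}

\begin{defn}
A group $G$ is \emph{left-orderable} if it has a \emph{left-order}, that is, a total order preserved by the map $g\mapsto hg$ for every $h$ in $G$.
\end{defn}

Let $D^n$ be the closed unit ball of $\Rr^n$. For a subset $S$ of a space $M$, let $\homeo(M;S)$ be the group of homeomorphisms of $M$ that fix every point of $S$.

The problem of left-ordering $\HD$ was raised in several places, among them \cite{Calegari} and \cite{ClayRolfsen}. Hyde \cite{Hyde} settled it by finding a finitely generated subgroup with no left-order, and deduced the theorem below. We give a new proof, using a different subgroup.

\begin{thm}[Hyde]\label{thm:manifold}
Let $M$ be an $n$-manifold, with or without boundary, where $n\geq2$, and let $S\neq M$ be a closed subset of $M$. Then $\homeo(M;S)$ has a finitely generated subgroup that is not left-orderable. In particular $\homeo(M;S)$ is not left-orderable.
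\end{thm}
\begin{proof}
The non-empty open set $M\setminus S$ contains a closed coordinate ball lying in the interior of $M$. Identify this ball with $D^n$. Extension by the identity embeds $\HN$ in $\homeo(M;S)$, so Theorem \ref{thm:main} below provides the required subgroup. The last assertion holds because left-orderability passes to subgroups.
\end{proof}

As in \cite{Hyde}, one concludes that none of these groups embeds in the left-orderable group $\HI$, where $I$ is a closed interval.

Hyde's subgroup has six generators. His proof compares the sizes of two translations in a hypothetical left-order, using inequalities drawn from Klein bottle relations and the evaluation of a product of six conjugates of a shear. Triestino \cite{Triestino} replaces the inequalities by a study of fixed points for actions on the line. He uses a product of twelve conjugates, and also treats actions on the circle. Lisitsa, Nie and Vernitski \cite{LNV} show that Hyde's subgroup is not left-orderable with the help of an automated theorem prover.

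The proof given here uses only the signs of group elements, and the only composition to be computed is that of two piecewise linear maps of the line. Section \ref{sec:Gen} contains the one fact about left-orders that we need, and Section \ref{sec:disc} contains the construction. Neither depends on any cited result.

\subsection*{Acknowledgements}
Two ideas are taken from \cite{Hyde}: working in the plane, viewed as the interior of the disc, and conjugating by a linear involution that lies outside the group. The formulation in terms of bounded displacement appears in \cite{Triestino}. Lemma \ref{lem:gen} is a standard sign argument, of the kind used in \cite{DPT}. Its relations present the fundamental group of a Seifert fibred space, and the left-orderability of such groups is determined in \cite{BRW}. Lemma \ref{lem:line} is an instance of the classical fact that translation numbers are not additive (see \cite{JN}). The maps in it are built like the familiar finite order elements of Thompson's group $T$.

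\section{General Approach}\label{sec:Gen}

The identity element of a group is denoted by $\idnt$.

\begin{lem}\label{lem:gen}
Suppose a group $G$ has elements $a$, $b$, $c$ and $d$ with
\[
a^3=b^3=c^3=d^3\neq\idnt \qquad\text{and}\qquad abcd=\idnt .
\]
Then $G$ is not left-orderable.
\end{lem}
\begin{proof}
Suppose $<$ is a left-order on $G$. If $g,h>\idnt$ then $gh>g>\idnt$, and if $g,h\leq\idnt$ then $gh\leq g\leq\idnt$. Reversing the order if necessary, we may assume that the common cube is greater than $\idnt$. The second implication then forces $a,b,c,d>\idnt$, and the first gives $abcd>\idnt$, a contradiction.
\end{proof}

\section{The Group of Boundary Fixing Homeomorphisms of the Disc}\label{sec:disc}

Maps act on the right, so $gh$ means $g$ followed by $h$, and $g^h:=h^{-1}gh$. Let $B_n$ be the group of homeomorphisms $g$ of $\Rr^n$ of \emph{bounded displacement}, meaning that $\sup_z|zg-z|<\infty$.

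\begin{lem}\label{lem:embed}
For each $n\geq2$ the group $B_2$ embeds in $\HN$.
\end{lem}
\begin{proof}
Acting trivially on the last $n-2$ coordinates embeds $B_2$ in $B_n$. Let $\rho$ be the homeomorphism $z\mapsto z/(1+|z|)$ from $\Rr^n$ to the interior of $D^n$. For $z$ and $w$ in $\Rr^n$ we have
\[
|z\rho-w\rho|=\frac{\bigl|(z-w)+(|w|-|z|)(w\rho)\bigr|}{1+|z|}\leq\frac{2|z-w|}{1+|z|}=2|z-w|\,(1-|z\rho|).
\]
So if $g\in B_n$ moves each point by at most $C$, then $\rho^{-1}g\rho$ moves each interior point $s$ of $D^n$ by at most $2C(1-|s|)$. Hence $\rho^{-1}g\rho$, and likewise its inverse, extends continuously by the identity on $\partial D^n$. Sending $g$ to this extension embeds $B_n$ in $\HN$.
\end{proof}

We now find four elements of $B_2$ as in Lemma \ref{lem:gen}, starting on the line. Define increasing homeomorphisms $p$ and $q$ of $\Rr$ by prescribing, for every $k$ in $7\Zz$,
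\begin{itemize}
\item $p:\ k\mapsto k+1\mapsto k+3\mapsto k+7$, and
\item $q:\ k\mapsto k+1\mapsto k+5\mapsto k+7$,
\end{itemize}
and making each map affine between consecutive points at which it is prescribed. Both maps commute with translation by $7$, so both have bounded displacement.

\begin{lem}\label{lem:line}
For every real number $x$ we have $xp^3=xq^3=x+7$ and $xpq=x+5$.
\end{lem}
\begin{proof}
The points of $\{0,1,3\}+7\Zz$ cut $\Rr$ into intervals, and $p$ maps each of these affinely onto the next. Thus $p^3$ is an increasing affine map from each interval onto its translate by $7$, and so $xp^3=x+7$. The same argument applies to $q$ and the points of $\{0,1,5\}+7\Zz$.

The map $p$ has slope $2$ on both $[0,1]$ and $[1,3]$, and $q$ has slope $1/2$ on both $[1,5]$ and $[5,7]$. Hence every arrow in
\[
[0,3]\xrightarrow{\ p\ }[1,7]\xrightarrow{\ q\ }[5,8],
\qquad\qquad
[3,7]\xrightarrow{\ p\ }[7,8]\xrightarrow{\ q\ }[8,12]
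\]
is an increasing affine bijection. So $xpq=x+5$ on $[0,7]$, and by periodicity on all of $\Rr$.
\end{proof}

Define $\alpha$ and $\beta$ in $B_2$ by
\[
\alpha:(x,y)\mapsto(xp,\,y+1)\qquad\text{and}\qquad\beta:(x,y)\mapsto(xq,\,y+1).
\]
By Lemma \ref{lem:line}, both $\alpha^3$ and $\beta^3$ are translation by $u:=(7,3)$, while $\alpha\beta$ is translation by $v:=(5,2)$. The point of the choice of $p$ and $q$ is that $5\neq\frac73+\frac73$, so $u$ and $v$ are linearly independent. There is therefore a linear involution $\eta$ of $\Rr^2$ with
\[
u\eta=u\qquad\text{and}\qquad v\eta=-v.
\]
For any $g$ in $B_2$ and $z$ in $\Rr^2$, linearity gives $(z\eta)g^\eta-z\eta=(zg-z)\eta$. Thus conjugation by $\eta$ preserves $B_2$, and takes translation by a vector $w$ to translation by $w\eta$. Put $\gamma:=\alpha^\eta$ and $\delta:=\beta^\eta$, and let $H$ be the subgroup $\langle\alpha,\beta,\gamma,\delta\rangle$ of $B_2$.

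\begin{thm}\label{thm:main}
The group $H$ is not left-orderable, and it embeds in $\HN$ for every $n\geq2$.
\end{thm}
\begin{proof}
Since $u\eta=u$, each of $\alpha^3$, $\beta^3$, $\gamma^3$ and $\delta^3$ is translation by the non-zero vector $u$. Since $v\eta=-v$, the map $\gamma\delta=(\alpha\beta)^\eta$ is translation by $-v$, so $\alpha\beta\gamma\delta=\idnt$. By Lemma \ref{lem:gen} the group $H$ is not left-orderable. Lemma \ref{lem:embed} gives the embeddings.
\end{proof}

\end{document}
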